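\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\A{{\mathbb A}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\Ga{{\mathbb G}_a}
\def\Gm{{\mathbb G}_m}
\def\cO{{\mathcal O}}
\def\cE{{\mathcal E}}
\def\Pic{\operatorname{Pic}}
\def\End{\operatorname{End}}
\def\Bl{\operatorname{Bl}}

\begin{document}

\title[Additive actions and towers of projective bundles]{Additive actions with a finite number of orbits and towers of projective bundles}
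\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study smooth complete varieties of arbitrary dimension on which a vector group acts with finitely many orbits.
We prove that such a variety is an iterated projective bundle if the action is normalized by a one-dimensional torus with positive weights.
The Fano varieties in this class are exactly the products of projective spaces and of projective spaces blown up at a point.
For projective threefolds we obtain the bundle structure without any torus, and we give a non-toric example.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let the vector group $G=\Ga^n$ act on an $n$-dimensional variety with a dense orbit. Such actions are called \emph{additive}, see \cite{HT99} and the survey \cite{AZ22}.
Unlike a torus, the group $G$ usually has infinitely many orbits at the boundary. One would like to know what the varieties with finitely many orbits look like.

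The known answers concern special classes.
The projective space carries exactly one additive action with finitely many orbits \cite[Proposition~3.7]{HT99}.
Hypersurfaces are treated in \cite{BCS24} and toric varieties in \cite{Sh24}.
Crowley \cite{Cr22} showed that a normal variety with finitely many orbits, each of them reached by a one-parameter subgroup, is a matroid Schubert variety. Further examples come from subspace arrangements \cite{CSW24}.
Perepechko \cite{Pe25} classified the surfaces with du Val singularities. The smooth ones in his list are $\PP^2$ and the Hirzebruch surfaces $\FF_r$, $r\ge0$.

We work over $\CC$ and consider smooth complete varieties of any dimension, with no embedding or toric structure given in advance.
We call an additive action \emph{graded} if it is normalized by an action of $\Gm$ whose weights on $G$ are positive.
The normalized actions on toric varieties \cite{AR17} are graded. So are the natural actions on Euler-symmetric varieties \cite{FH20} and on matroid Schubert varieties, and all actions with finitely many orbits on $\PP^n$ and $\FF_r$.
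We call $X$ a \emph{tower} if there is a sequence
\[
X=X_\rho\to X_{\rho-1}\to\dots\to X_0=\{\mathrm{pt}\}
\]
in which $X_i$ is the projectivization of a vector bundle of rank $n_i+1\ge2$ on $X_{i-1}$.

Let $X$ be a smooth complete variety with an additive action that has finitely many orbits. We prove the following.
\begin{itemize}
\item If the action is graded, then $X$ is a tower, see Theorem~\ref{th:main}.
\item If the action is graded and $X$ is Fano, then $X$ is a product of varieties $\PP^k$ and $\Bl_p\PP^k$. All these products occur, see Theorem~\ref{th:fano}.
\item If $X$ is a projective threefold, then $X$ is a tower whether or not the action is graded, see Theorem~\ref{th:three}. It need not be toric, see Example~\ref{ex:nontoric}.
\end{itemize}
We do not know whether the grading can be dropped for $n\ge4$. Outside the Fano case we do not determine which towers occur.

In Section~\ref{sec:fibrations}, we reduce the problem to finding one smooth morphism onto a projective space.
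In Section~\ref{sec:slices}, we read off the poles of linear functions on $G$ from the Bia{\l}ynicki-Birula cells transversal to the orbits.
In Section~\ref{sec:poles}, we construct linear functions with prescribed poles, using fixed loci of finite subgroups of $\Gm$.
These functions give the required morphism in Section~\ref{sec:towers}. The formula for it is the exponential map of the Hassett--Tschinkel correspondence.
Sections~\ref{sec:fano} and~\ref{sec:three} deal with Fano varieties and threefolds.

\section{Equivariant fibrations}\label{sec:fibrations}
Here we collect the facts that do not need a grading.
By a \emph{model} we mean a smooth complete irreducible variety $X$ with an additive action that has finitely many orbits.
We regard $G$ as a vector space and identify it with the open orbit. Thus linear functions on $G$ are rational functions on $X$.

\begin{remark}\label{rm:basic}
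We use the following facts freely.
\begin{enumerate}[(i)]
\item All points of an orbit $O$ have the same stabilizer $G_O$, which is a subspace of $G$. If $O'\subset\overline O$, then $G_O\subset G_{O'}$. An irreducible closed invariant subvariety is an orbit closure $\overline O$. If it is smooth, then it is a model for $G/G_O$.
\item The orbits are affine spaces, so their closures form a basis of $H_*(X,\ZZ)$. Since $X$ is rational, $H^i(X,\cO_X)=0$ for $i>0$ and $\Pic X=H^2(X,\ZZ)$.
\item The fixed locus of a unipotent group on a connected complete variety is non-empty and connected \cite{Ho69}. Hence $X$ has a unique fixed point $p$, and $p$ lies in every non-empty closed invariant subset. If $X$ is projective, Borel's fixed point theorem for Chow varieties shows that the invariant curves generate the cone of curves.
\item By Blanchard's lemma \cite[Proposition~4.2.1]{BSU13}, an action of a connected group descends along a proper morphism with connected fibers onto a normal variety. For an equivariant morphism $X\to S$, the stabilizer of $s\in S$ has finitely many orbits on the fiber over $s$.
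\item The two-dimensional models are $\PP^2$ and $\FF_r$, see \cite[Theorem~5.8]{Pe25}.
\end{enumerate}
\end{remark}

\begin{notation}\label{nt:omega}
We denote by $D_i$ the components of the boundary $X\setminus G$ and by $O_i\subset D_i$ their open orbits.
The invariant volume form $\omega$ on $G$ has divisor $-\sum(m_i+1)D_i$, where $m_i\ge0$.
If $y,z$ are linear functions, then $dy$ and $dy\wedge dz$ are contractions of $\omega$ with invariant polyvector fields, which are regular on $X$.
So these forms have a pole of order at most $m_i+1$ along $D_i$, and $y$ has a pole of order at most $m_i$.
\end{notation}

\begin{lemma}\label{lm:lift}
Let $f\colon X\to S$ be a smooth equivariant morphism of models with connected fibers, and let $Y$ be its fiber through $p$.
Any smooth morphism $g_0\colon Y\to\PP^l$ with connected fibers extends to a smooth morphism $g\colon X\to\PP(\cE)$ over $S$ with connected fibers, where $\cE$ is a vector bundle of rank $l+1$.
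\end{lemma}
\begin{proof}
Since $X\setminus Y$ is paved by affine spaces, the map $H^2(X,\ZZ)\to H^2(Y,\ZZ)$ is surjective. So $g_0^*\cO(1)$ extends to a line bundle $M$ on $X$.
The fibers of $g_0$ are smooth and rational. Hence $H^i(Y,M)=H^i(\PP^l,\cO(1))=0$ for $i>0$.

The points of $S$ over which $M$ has higher cohomology form a closed invariant subset that misses $f(p)$. This subset is therefore empty, and $\cE=f_*M$ is locally free and commutes with base change.
The map $f^*\cE\to M$ is surjective at $p$, hence everywhere, and it defines $g$.
This morphism is smooth at $p$ because $g_0$ is, so it is smooth everywhere. A smooth proper morphism onto a connected base with one connected fiber has all fibers connected.
\end{proof}

\begin{lemma}\label{lm:codim-one}
Let $f\colon X\to S$ be a morphism with connected fibers from a model onto a smooth variety. Then $f$ is smooth over every orbit of codimension one.
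\end{lemma}
\begin{proof}
The stabilizer of a general point of $S$ fixes a point of the fiber over it. The orbit of this point gives an equivariant rational section of $f$.
The section is regular at any point $s$ of an orbit of codimension one, and $f$ is smooth at its value.
This value is the only point of $f^{-1}(s)$ fixed by the stabilizer of $s$. So the non-smooth locus of $f$ misses $f^{-1}(s)$.
\end{proof}

\section{Graded actions on transversal slices}\label{sec:slices}
In this section we attach to every orbit a weighted affine space transversal to it.

\begin{definition}
A model is \emph{graded} if $T=\Gm$ acts on $X$ and acts linearly on $G$ with positive weights, so that $t(gx)=(tg)(tx)$.
A rational function $\varphi$ has \emph{degree} $d$ if $\varphi(tx)=t^d\varphi(x)$.
\end{definition}

In Sections~\ref{sec:slices}--\ref{sec:fano} all models are graded and all linear functions are homogeneous.

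The torus $T$ preserves each orbit $O$ and contracts it, as $t\to0$, to a fixed point $x_O$. We take the fixed point in the open orbit as the origin of $G$.
Thus the points $x_O$ are all the $T$-fixed points, and the orbits are their attracting cells.
By \cite{BB73}, the opposite cell
\[
N_O=\{x\in X\mid \lim_{t\to\infty}tx=x_O\}
\]
is transversal to $O$ and is $T$-isomorphic to the normal space of $O$ at $x_O$.

\begin{notation}
The \emph{weight} of a homogeneous polynomial on $N_O$ is minus its degree. The weights of the coordinates on $N_O$ are positive, and we call them the \emph{normal weights} of $O$.
We write $|N_O|$ for their sum and $|G_O|$ for the sum of the weights of $G_O$.
We denote by $u_i$ the normal weight of $O_i$ and by $c_i$ the weight of $G_{O_i}$.
\end{notation}

\begin{lemma}\label{lm:slice}
Let $G'\subset G$ be a graded complement to $G_O$. Then the action map $G'\times N_O\to X$ is \'etale.
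The divisors $D_i\cap N_O$ are given by pairwise coprime reduced homogeneous polynomials $s_i$, whose weights $e_i(O)$ satisfy
\begin{equation}\label{eq:volume}
\sum_i(m_i+1)e_i(O)=|G_O|+|N_O|.
\end{equation}
Here $e_i(O)>0$ if and only if $O\subset D_i$. In particular, $c_i=m_iu_i$.
\end{lemma}
\begin{proof}
The \'etale locus is open, is stable under $G'$ and $T$, and contains $(0,x_O)$. So it is all of $G'\times N_O$.
The preimage of an invariant subscheme $Z$ is $G'\times(Z\cap N_O)$, which gives the claims on $s_i$.
The projection $N_O\cap G\to G/G'$ is also \'etale. The pullback of the volume form of $G/G'$ has degree $|G_O|$. Up to a scalar, it is the standard volume form of $N_O$ divided by $\prod s_i^{m_i+1}$. Comparing degrees, we get \eqref{eq:volume}.
\end{proof}

\begin{lemma}\label{lm:poles}
Let $z$ be a linear function of degree $d$.
\begin{enumerate}[(i)]
\item If $z$ has a pole along $D_i$, then its order is $d/u_i$, and $d\le c_i$. The restriction of $z$ to $N_O$ has the same pole order along every component of $D_i\cap N_O$.
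\item The linear functions of degree $d$ without a pole along $D_i$ form a subspace of codimension at most one.
\item Assume that $z$ is non-zero on $G_O$, or that $z$ has a pole along a divisor containing $O$. Then
\[
\sum e_i(O)/u_i\ge1,
\]
where the sum is over the polar components $D_i$ of $z$.
\end{enumerate}
In particular, some linear function of degree $c_i$ has a pole along $D_i$.
\end{lemma}
\begin{proof}
The pullback of $z$ to $G'\times N_O$ is $z|_{G'}+z|_{N_O}$, so pole orders can be computed on $N_O$.
On the line $N_{O_i}$ the function $z$ is a multiple of $s_i^{-d/u_i}$. Together with Notation~\ref{nt:omega}, this gives (i) and (ii).

In (iii) we have $z|_{N_O}\ne0$. Indeed, in the first case we may choose $G'\subset\ker z$, and $N_O\cap G$ dominates $G/G'$.
Hence $z\prod s_i^{d/u_i}$, with the product over the polar components, is a non-zero polynomial on $N_O$. Its weight $d\sum e_i(O)/u_i-d$ is non-negative.
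\end{proof}

\begin{lemma}\label{lm:min}
Let $w$ be the least weight of $G$. Then all normal weights of all orbits are at least $w$, and $u_i=w$ for some $i$.
\end{lemma}
\begin{proof}
For a circle action with isolated fixed points on a compact almost complex manifold, the smallest positive tangent weight occurs as many times as its negative, see \cite[Proposition~2.2]{JT17}.
Applying this to $T$ and to the inverse action, we see that the least absolute value of a tangent weight is attained on the tangent space of some orbit. So it is a weight of $G$, and it equals $w$.
A non-zero linear function of degree $w$ has a pole along some $D_i$, and then $u_i$ divides $w$.
\end{proof}

\section{Linear functions with prescribed poles}\label{sec:poles}
Here we show that linear functions can be constructed from data in codimension two.
We keep the notation $w$ of Lemma~\ref{lm:min}.
By a \emph{polar part} along $D_i$ we mean a homogeneous $G$-invariant section of $\cO_X(jD_i)/\cO_X$ over $O_i$ for some $j$.
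Translations change a linear function by constants, so every linear function defines a polar part.

\begin{lemma}\label{lm:glue}
Let $\sigma$ be a non-zero polar part along $D_i$.
Assume that for every orbit $O\subset D_i$ of codimension two in $X$, the restriction of $\sigma$ to $N_O$ is represented by a rational function with poles only along $D_i\cap N_O$.
Then $\sigma$ is represented by a linear function whose only polar component is $D_i$.
\end{lemma}
\begin{proof}
By invariance, the pullback of $\sigma$ to $G'\times N_O$ comes from $N_O$. So $\sigma$ extends across $O$ by \'etale descent.
The sheaf $\cO_X(jD_i)/\cO_X$ is Cohen--Macaulay, hence $\sigma$ extends to all of $D_i$.
Since $H^1(X,\cO_X)=0$, it lifts to a homogeneous $\varphi\in H^0(X,\cO_X(jD_i))$.
For $g\in G$ the function $g^*\varphi-\varphi$ has no poles, so it is constant. Thus $\varphi$ is linear.
\end{proof}

\begin{corollary}\label{cr:simple}
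If $u_i=w$, then there is a linear function of degree $w$ whose only polar component is $D_i$.
\end{corollary}
\begin{proof}
The unipotent group $G_{O_i}$ acts trivially on the normal line bundle of $O_i$. So this bundle has a non-zero invariant section $\sigma$, which is a polar part of degree $w$.
For $O$ of codimension two, the obstruction to lifting $\sigma$ to a function on $N_O\setminus\{x_O\}$ lies in $H^1(N_O\setminus\{x_O\},\cO)$.
This space is spanned by the monomials with both exponents negative. Their degrees are at least $2w$, so the obstruction vanishes and Lemma~\ref{lm:glue} applies.
\end{proof}

We denote by $\Gamma_d\subset T$ the group of $d$-th roots of unity.

\begin{lemma}\label{lm:fixed}
Assume that $L=N_O^{\Gamma_d}$ is a line of weight $d$ that meets $G$.
Then there is a linear function of degree $d$ that is non-zero on $L$ and has no pole along any $D_i$ with $u_i=d$ and $O_i\ne O$.
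\end{lemma}
\begin{proof}
Let $X'$ be the component of $X^{\Gamma_d}$ through the origin. It is the closure of the subspace $G^{\Gamma_d}$, and it is smooth.
The $\Gamma_d$-fixed points of any $G$-orbit form one $G^{\Gamma_d}$-orbit. So $X'$ is a graded model, and all its weights are divisible by $d$.

The line $L$ lies in $X'$ and is the opposite cell of $x_O$ there. Hence it corresponds to a boundary component of $X'$ of normal weight $d$.
The same holds for the lines $N_{O_i}$ with $u_i=d$.
Corollary~\ref{cr:simple} for $X'$ gives a linear function of degree $d$ on $G^{\Gamma_d}$ that has a pole on $L$ and on none of the other lines.
We extend it by zero to the remaining weight spaces of $G$ and apply Lemma~\ref{lm:poles}(i).
\end{proof}

We now fix a component $D_0$ with $u_0=w$.

\begin{lemma}\label{lm:separate}
Let $k\ge2$. Assume that for $1\le j<k$ there is a linear function $y_j$ of degree $jw$ whose only polar component is $D_0$.
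Let $y$ be a linear function of degree $kw$ without poles along the divisors $D_i$ with $u_i=kw$.
Let $O$ be an orbit of codimension two with $e_0(O)=w$.
Then $y|_{N_O}=y'+y''$, where $y'$ has poles only along $D_0$ and $y''$ has no pole along $D_0$.
\end{lemma}
\begin{proof}
We consider only the divisors containing $O$, and write $e_i=e_i(O)$ and $\lambda_i=e_i/u_i$. Thus $\lambda_0=1$.
We may assume that $y$ has a pole along some $D_1\ne D_0$. Then $u_1<kw$.

By Lemma~\ref{lm:fixed}, some linear function of degree $u_1$ has a pole along $D_1$.
If it also has a pole along $D_0$, then $u_1=jw$ with $j<k$, and we remove this pole by subtracting a multiple of $y_j$.
Lemma~\ref{lm:poles}(iii) now gives $\sum_{i\ne0}\lambda_i\ge1$.

Let $b\le c$ be the weights of $G_O$. Each $c_i$ equals $b$ or $c$.
Applying Lemma~\ref{lm:poles}(i,iii) to a function of degree $c$ that is non-zero on $G_O$, we get $\sum_{c_i=c}\lambda_i\ge1$. Therefore
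\begin{equation}\label{eq:bc}
\sum m_ie_i=\sum c_i\lambda_i=b\sum\lambda_i+(c-b)\sum_{c_i=c}\lambda_i\ge b+c=|G_O|.
\end{equation}
The polynomial $s_0$ has the least possible weight, so it is a coordinate on $N_O$.
Since $s_0$ does not divide $s_1$, the weight $e_1$ is at least the weight of the other coordinate. Thus $\sum e_i\ge|N_O|$.

By \eqref{eq:volume}, both this inequality and \eqref{eq:bc} are equalities.
It follows that only $D_0$ and $D_1$ contain $O$, that $s_0,s_1$ are coordinates on $N_O$, that $\lambda_1=1$, and that $c_0+c_1=b+c$.

There is a linear function $z$ of degree $c$ that is non-zero on $G_O$ and has a pole along only one of $D_0,D_1$, say $D_i$.
This follows from Lemma~\ref{lm:poles}(i) if $b<c$ and from Lemma~\ref{lm:poles}(ii) if $b=c$.
As $\lambda_i=1$, the restriction $z|_{N_O}$ is a non-zero multiple of $s_i^{-m_i}$.
Put $l=1-i$. The bound on the poles of $dy\wedge dz$ in Notation~\ref{nt:omega} shows that $s_l^{m_l+1}\partial y/\partial s_l$ is a polynomial.
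So no monomial of the Laurent polynomial $y|_{N_O}$ has both exponents negative, and the assertion follows.
\end{proof}

\section{Towers of projective bundles}\label{sec:towers}
In this section we show that the divisor $D_0$ defines a smooth morphism onto a projective space.
We construct sections of $\cO_X(D_0)$ one at a time and control their common zeros.

A linear function $y_j$ of degree $jw$ whose only polar component is $D_0$ is unique up to a scalar, if it exists. This follows from Lemma~\ref{lm:poles}(ii).

\begin{lemma}\label{lm:exp}
Assume that $y_1,\dots,y_k$ exist. After rescaling them, the functions $a_0=1,a_1,\dots,a_k$ defined by
\begin{equation}\label{eq:exp}
\sum_{j=0}^ka_j\varepsilon^j\equiv\exp\Bigl(-\sum_{j=1}^k\frac{y_j\varepsilon^j}{j}\Bigr)\pmod{\varepsilon^{k+1}}
\end{equation}
are sections of $\cO_X(D_0)$. The function $a_j$ has degree $jw$, and the span of $a_0,\dots,a_j$ is $G$-stable.
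\end{lemma}
\begin{proof}
By Lemma~\ref{lm:poles}, we have $k\le m_0$, and some linear function $z$ of degree $m_0w$ has a pole of order $m_0$ along $D_0$.
The restriction of $z/y_1^{m_0}$ to $D_0$ is invariant, hence constant.
So $z=\tau^{m_0}$ in the completion of $\CC(X)$ along $D_0$, where $\tau$ has degree $w$ and a simple pole.
For an invariant vector field $v$ and $1\le j\le m_0$, the element $v(\tau^j)=\frac{j}{m_0}\tau^{j-m_0}v(z)$ has no pole.

Scale $y_j$ so that $\varphi=y_j-\tau^j$ has a pole of order $i<j$. Suppose that $i>0$.
Then $\varphi/\tau^i$ restricts to a non-zero function on $D_0$ that is killed by all $v$. This function is constant and has degree $(j-i)w\neq0$, a contradiction.
So $y_j-\tau^j$ has no pole.

Hence the right-hand side of \eqref{eq:exp} is $1-\tau\varepsilon$ times a series without poles along $D_0$. This proves the first claim. The other claims are immediate from \eqref{eq:exp}.
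\end{proof}

\begin{notation}
If $y_1,\dots,y_{k-1}$ exist, we denote by $Y_k$ the common zero locus of the sections $a_0,\dots,a_{k-1}$. It is invariant, and $Y_1=D_0$.
\end{notation}

\begin{proposition}\label{pr:induction}
Assume that $y_1,\dots,y_{k-1}$ exist and that $Y_k\ne\varnothing$. Let $\overline O$ be an irreducible component of $Y_k$. Then the following hold.
\begin{enumerate}[(i)]
\item The orbit $O$ has codimension $k$ and lies in no $D_i$ with $i\ne0$.
\item We have $e_0(O)=kw$, and $s_0a_0,\dots,s_0a_{k-1}$ are coordinates on $N_O$. Their weights are $kw,\dots,2w,w$.
\item The weights of $G_O$ are $(m_0-j)w$, where $0\le j<k$.
\item The function $y_k$ exists, and the section $a_k$ does not vanish at $x_O$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $k=1$, statements (i--iii) are clear and (iv) is Corollary~\ref{cr:simple}. We proceed by induction in two steps.

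\emph{Step 1: the statements for $k$ imply (i--iii) for $k+1$.}
By (iv), a component $\overline O$ of $Y_{k+1}$ has codimension $k+1$. It lies in a component $\overline Q$ of $Y_k$.
Put $e=e_0(O)$, and let $d$ be the weight of the line $G_O/G_Q$.

The polynomials $s_0a_0,\dots,s_0a_k$ on $N_O$ have weights $e-jw$, and $x_O$ is their only common zero.
Hence $e-kw\ge w$ by Lemma~\ref{lm:min}. Moreover, their Jacobian is a non-zero polynomial of weight
\[
\kappa=\sum_{j=0}^k(e-jw)-|N_O|=(k+1)(e-kw)+|N_Q|-|N_O|\ge0.
\]
Subtracting the identities \eqref{eq:volume} for $O$ and $Q$, we obtain
\begin{equation}\label{eq:d}
d=(m_0-k)(e-kw)+\kappa+\sum_{i\ne0}(m_i+1)e_i(O).
\end{equation}
All terms are non-negative, since the existence of $y_k$ implies $m_0\ge k$.

We claim that every linear function $z$ of degree $d$ that is non-zero on $G_O$ has a pole along $D_0$.
Suppose not. Summing over the polar components of $z$ and using Lemma~\ref{lm:poles}, we get
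\[
\sum(m_i+1)e_i(O)>\sum c_i\,e_i(O)/u_i\ge d.
\]
This contradicts \eqref{eq:d}.

The claim and Lemma~\ref{lm:poles}(i) show that $d$ is a multiple of $w$ and $d\le m_0w$.
The claim and Lemma~\ref{lm:poles}(ii) show that $d$ occurs in $G_O$ only once, so it is not a weight of $G_Q$.
By (iii) for $Q$, we conclude that $0<d\le(m_0-k)w$.
Now \eqref{eq:d} forces
\[
e=(k+1)w,\qquad\kappa=0,\qquad e_i(O)=0\text{ for }i\ne0,\qquad d=(m_0-k)w.
\]
Homogeneous polynomials with a non-zero constant Jacobian are coordinates. This proves (i--iii) for $k+1$.

\emph{Step 2: for $k\ge2$, statements (i--iii) for all indices up to $k$ imply (iv).}
By (ii), the fixed locus $L=N_O^{\Gamma_{kw}}$ is a line with coordinate $s_0$. By (i), it meets $G$.
Let $y$ be the function of degree $kw$ given by Lemma~\ref{lm:fixed}. It has a pole on $L$, hence along $D_0$.

We check that its polar part along $D_0$ satisfies Lemma~\ref{lm:glue}. Let $O'\subset D_0$ be an orbit of codimension two.
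If $O'\subset Y_2$, then $\overline{O'}$ is a component of $Y_2$. By (i), the function $y$ itself has no other poles on $N_{O'}$.
Otherwise $s_0a_1$ does not vanish at $x_{O'}$. Then $e_0(O')=w$, and Lemma~\ref{lm:separate} applies.

Thus $y_k$ exists, and for a suitable scaling $y-y_k$ is regular on $N_O$. Having positive degree, this difference vanishes on $N_O$. So $y_k|_L\ne0$.
The functions $y_1,\dots,y_{k-1}$ vanish on $L$, since their degrees are not divisible by $kw$. Hence $a_k|_L\ne0$.
The polynomial $s_0a_k$ on $N_O$ has weight zero, so it is a non-zero constant.
\end{proof}

Since the codimension of $Y_k$ grows, there is $k\ge1$ such that $Y_k\ne\varnothing$ and $Y_{k+1}=\varnothing$. We fix this $k$.

\begin{proposition}\label{pr:smooth}
The morphism $f=(a_0:\ldots:a_k)\colon X\to\PP^k$ is smooth and has connected fibers.
\end{proposition}
\begin{proof}
The morphism $f$ is equivariant for $G$ and $T$. It is surjective, because the $y_j$ are linearly independent.
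By \eqref{eq:exp}, the $G$-orbits on $\PP^k$ are the sets $P_j=\{a_0=\dots=a_{j-1}=0\ne a_j\}$.
Let $q_j\in P_j$ be the $T$-fixed point. Its opposite cell $A_j=\{a_j\ne0=a_{j+1}=\dots=a_k\}$ has coordinates $b_l=a_{j-l}/a_j$ of weights $lw$, where $1\le l\le j$. We have
\begin{equation}\label{eq:cells}
f^{-1}(A_j)=\bigsqcup_{f(x_O)=q_j}N_O.
\end{equation}
Let $\chi_j$ be the topological Euler characteristic of a fiber over $P_j$. It equals the number of $T$-fixed points over $q_j$, which is the number of cells in \eqref{eq:cells}.

We first show that $\chi_j=\chi_{j-1}$ for $j\ge1$.
On each cell of \eqref{eq:cells} the functions $b_1,\dots,b_j$ cut out $Y_j\cap N_O$, which has codimension $j$.
So $b_1$ is non-zero there, and it is a linear form because its weight is $w$.
Hence the preimage of $\{b_1=1\}\subset A_j$ has Euler characteristic $\chi_j$.
On the other hand, $\{b_1=1\}$ meets $P_{j-1}$ in one point, and it meets $P_{j-l}$ in $\Gm\times\A^{l-2}$ for $l\ge2$.
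So the same Euler characteristic equals $\chi_{j-1}$.

Now take $j=k$, and put $\Gamma=\Gamma_{kw}$ and $q=(1:0:\ldots:0:1)$.
We have $q=gq_0$ for an element $g\in G$ of weight $kw$, which commutes with $\Gamma$. Therefore
\[
\chi\bigl(f^{-1}(q)^\Gamma\bigr)=\chi\bigl(f^{-1}(q_0)^\Gamma\bigr)=\chi_0=\chi_k.
\]
On $N_O^\Gamma$ the functions $b_1,\dots,b_{k-1}$ vanish and $b_k$ is a linear form.
So the left-hand side counts the cells in \eqref{eq:cells} for which this form is non-zero.
It follows that it is non-zero for all of them. In particular, $f^*db_k\ne0$ at $p$.

The kernel of $f^*\colon T^*_{q_k}\PP^k\to T^*_pX$ is $G$-stable.
A suitable invariant vector field acts on $T^*_{q_k}\PP^k$ by the shift $db_1\mapsto db_2\mapsto\dots\mapsto db_k\mapsto0$. So every non-zero $G$-stable subspace contains $db_k$.
Thus the kernel is zero, and $f$ is smooth at $p$, hence everywhere.
The fibers are connected, since $\PP^k$ is simply connected.
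\end{proof}

\begin{theorem}\label{th:main}
Let $X$ be a smooth complete variety with a graded additive action that has finitely many orbits.
Then $X$ is a tower of projective bundles, and all morphisms of the tower are equivariant.
\end{theorem}
\begin{proof}
Assume that we have a smooth morphism $X\to X_i$ with connected fibers onto a tower, starting with a point $X_0$.
Its fiber through $p$ is a smooth orbit closure, hence a graded model.
If this fiber is a point, then $X=X_i$.
Otherwise Proposition~\ref{pr:smooth} and Lemma~\ref{lm:lift} give the next morphism $X\to X_{i+1}$. Equivariance follows from Remark~\ref{rm:basic}(iv).
\end{proof}

\begin{corollary}\label{cr:count}
The variety $X$ in Theorem~\ref{th:main} is projective, and
\[
\sum_Ot^{\dim O}=\prod_{i=1}^\rho(1+t+\dots+t^{n_i}),\qquad n_1+\dots+n_\rho=n.
\]
In particular, there are at most $2^n$ orbits, with equality exactly for towers of $\PP^1$-bundles.
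\end{corollary}
\begin{proof}
Both sides compute the even Betti numbers of $X$.
\end{proof}

\begin{remark}
Smoothness is essential. Surface no.~10 in \cite[Table~1]{Pe25} has a single $A_1$-singularity and a graded action with five orbits.
\end{remark}

\section{Fano varieties}\label{sec:fano}
Here we study the last step of the tower and deduce the classification in the Fano case.
By Proposition~\ref{pr:smooth}, the weights of $G$ on a graded model isomorphic to $\PP^r$ have the form $\nu,2\nu,\dots,r\nu$. These are also the normal weights at its fixed point.

\begin{notation}
Let $\pi\colon X=\PP(\cE)\to S$ be an equivariant $\PP^r$-bundle of projective graded models, and let $\bar p=\pi(p)$.
For an orbit closure $Z=\overline O\subset S$, the fiber over $x_O$ is a graded model. We denote its weights by $\nu(Z),\dots,r\nu(Z)$.
\end{notation}

\begin{lemma}\label{lm:step}
Let $Z\subset S$ be a smooth orbit closure and $Z'\subset Z$ an invariant prime divisor.
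Let $c$ and $\tilde c$ be the weights of the stabilizers of the divisors $Z'$ and $\pi^{-1}(Z')$ in the models $Z$ and $\pi^{-1}(Z)$.
Put $\nu=\nu(Z)$ and $\nu'=\nu(Z')$. Then
\begin{equation}\label{eq:multi}
\{\nu',\dots,r\nu',\tilde c\}=\{\nu,\dots,r\nu,c\}
\end{equation}
as multisets. Moreover, either $\tilde c=c$ and $\nu'=\nu$, or $\tilde c>c$ and $\nu'=c<\nu$.
\end{lemma}
\begin{proof}
Both sides of \eqref{eq:multi} complete the weights of the open orbit of $Z'$ to those of the open orbit of $\pi^{-1}(Z)$.
Some linear function of degree $c$ has a pole along $Z'$. Lemma~\ref{lm:poles}(i) for its pullback gives $c\le\tilde c$.
Comparing the sums in \eqref{eq:multi}, we get
\begin{equation}\label{eq:sum}
\tilde c-c=(\nu-\nu')\,r(r+1)/2.
\end{equation}
If $\nu'<\nu$, then $\nu'$ can occur on the right of \eqref{eq:multi} only as $c$.
\end{proof}

Let $B\cong\PP^1$ be an invariant curve in $S$. Exactly one invariant curve $\tilde B\subset X$ maps onto $B$, namely the section through the fixed points of the fibers.
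Computing a degree on $\tilde B$ from the weights at its two $T$-fixed points, we find
\begin{equation}\label{eq:degree}
-K_{X/S}\cdot\tilde B=-(\tilde c-c)/c,
\end{equation}
where $c,\tilde c$ refer to the pair $\bar p\in B$. We call $B$ \emph{twisted} if $\nu(B)>\nu(\bar p)$.

\begin{lemma}\label{lm:over-P}
Let $S=\PP^k$ have weights $w,\dots,kw$, and let its invariant line be twisted. Assume that $k\ge2$ or that $X$ is Fano.
Then $r=1$ and $X\cong\Bl_p\PP^{k+1}$. Moreover, $\nu(\PP^j)=(j+1)w$ for the invariant subspaces $\PP^j\subset S$.
\end{lemma}
\begin{proof}
Put $\nu_j=\nu(\PP^j)$. By Lemma~\ref{lm:step}, $w=\nu_0<\nu_1\le\dots\le\nu_k$.
So we may take $D_0=\pi^{-1}(\PP^{k-1})$ in Proposition~\ref{pr:induction}, and then $Y_j=\pi^{-1}(\PP^{k-j})$.
By statement (iii) there, $\tilde c-c=(m_0-k)w$ for every pair $\PP^j\subset\PP^{j+1}$.
Hence the differences $\nu_{j+1}-\nu_j$ are equal and positive, and $\nu_j=(j+1)w$ for $j<k$.

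If $k\ge2$, it follows that $\nu_k=(k+1)w$. The identity \eqref{eq:multi} with $\nu'=c=2w$ and $\nu=3w$ then gives $r=1$.
If $k=1$ and $X$ is Fano, then \eqref{eq:degree} gives $\tilde c=2w$. Hence $\nu_1=2w$ by \eqref{eq:multi} and $r=1$ by \eqref{eq:sum}.

By \eqref{eq:degree}, the preimage of the invariant line is $\FF_1$. Every line specializes to the invariant one under $G$, so $\cE$ is uniform with splitting type $(0,1)$ up to a twist.
A uniform bundle of rank two on a projective space splits or is a twist of $T_{\PP^2}$, see \cite{VdV72}.
The second case is impossible, since $\operatorname{Aut}^0\PP(T_{\PP^2})=\mathrm{PGL}_3$ does not contain $\Ga^3$.
\end{proof}

\begin{theorem}\label{th:fano}
A smooth Fano variety admits a graded additive action with finitely many orbits if and only if it is a product of projective spaces and of projective spaces blown up at a point.
\end{theorem}
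\begin{proof}
The action on $\PP^k$ given by \eqref{eq:exp} is graded and has finitely many orbits.
It induces the analogous action on the exceptional divisor of the blowup of the fixed point. So all the listed products occur.

Conversely, let $X$ be a Fano graded model, and let $\pi\colon X\to S$ be the last step of its tower.
The image of a Fano manifold under a smooth morphism is Fano \cite[Corollary~2.9]{KMM92}.
By induction, $S$ is a product of the listed varieties. Each invariant curve of $S$ lies in one of the factors through $\bar p$.

\emph{At most one factor contains a twisted curve.}
Suppose that twisted curves $B,B'$ lie in different factors. Both have weight $c=\nu(\bar p)$, and $\nu(B),\nu(B')>c$.
So both divisors $B,B'\subset B\times B'$ fall under the first case of Lemma~\ref{lm:step}. In particular, $\nu(B\times B')>c$.
The stabilizers of $\pi^{-1}(B)$ and $\pi^{-1}(B')$ thus span the whole weight space of weight $c$ in the group of the model $\pi^{-1}(B\times B')$.
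They act trivially on the fiber over $\bar p$, which contradicts $\nu(\bar p)=c$.

\emph{The other factors split off.}
Write $S=S_1\times S_2$, where $S_2$ is the product of the factors without twisted curves.
Over the copy of $S_2$ through $\bar p$, the divisor $-K_{X/S}$ is non-negative on invariant curves by \eqref{eq:degree}, hence nef.
Therefore $\End\cE$ pulls back to a trivial bundle under every morphism from $\PP^1$ to this copy.
A bundle with this property on a rationally connected projective manifold is trivial \cite{BdS09}.
Since $H^1(S_2,\cO)=0$, the bundle $\End\cE$ is trivial on the nearby copies $\{s\}\times S_2$, and by equivariance on all of them.
So the algebra $\End\cE$ comes from $S_1$, and $X\cong\pi^{-1}(S_1)\times S_2$.

We may now assume that $S$ is a single factor with a twisted curve. If $S=\PP^k$, we apply Lemma~\ref{lm:over-P}.

\emph{The case $S=\Bl_p\PP^{k+1}$, $k\ge1$, is impossible.}
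The weights of $S$ are $w,\dots,(k+1)w$.
Both invariant curves have weight $w$ and lie on an invariant surface $F\cong\FF_1$, where their stabilizers have weight $2w$.
One of them is twisted, so $\nu(F)>\nu(\bar p)=w$.
Let $B\subset F$ be the $(-1)$-curve. By Lemma~\ref{lm:step}, $\nu(B)$ equals $\nu(F)$ or $2w$, so $B$ is twisted.
If $k=1$, then $-K_X\cdot\tilde B\le0$ by \eqref{eq:degree}, a contradiction.

If $k\ge2$, we restrict $\pi$ to the invariant threefold $Z\cong\Bl_p\PP^3$.
Its boundary consists of $F$ and the exceptional plane $E$, which meet transversally along $B$. Both have stabilizers of weight $3w$.
Lemma~\ref{lm:over-P} for $E$ gives $r=1$, $\nu(B)=2w$, and $\nu(E)=3w$. So $\nu(Z)\ge3w$.

The group $\Gamma_{2w}$ fixes pointwise the ruling of $F$ through its origin. Hence $\nu(F)\equiv\pm\nu(B)\equiv0\pmod{2w}$.
By Lemma~\ref{lm:step}, $\nu(F)=\nu(Z)>3w$, and the stabilizers of $\pi^{-1}(F)$ and $\pi^{-1}(E)$ have weights $3w$ and $\nu(Z)$.
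So some linear function of degree $\nu(Z)$ has a pole along $\pi^{-1}(E)$ and no pole along $\pi^{-1}(F)$.
The normal weight of $E$ in $Z$ is $3w$, and that of $B$ in $F$ is $2w$.
Lemma~\ref{lm:poles}(iii) at the open orbit of $\pi^{-1}(B)$ now gives $2/3\ge1$, a contradiction.
\end{proof}

\section{Threefolds}\label{sec:three}
In this section the action is not assumed to be graded. We replace the weights by Mori's classification of extremal contractions and the following lemma.

\begin{lemma}\label{lm:tangent}
Let $X$ be a projective model of Picard number $\rho$.
\begin{enumerate}[(i)]
\item We have $\dim(T_pX)^G\ge\rho$.
\item If every non-zero linear function has a pole along $D_i$, then $m_i\ge n$.
\item If $\rho=1$, then $X\cong\PP^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The invariant curves $B_1,\dots,B_\rho$ form a basis of $H_2(X,\ZZ)$. Choose an invariant vector field $v$ that is non-zero on each of them.
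On the normalization of $B_j$ take a coordinate $\tau$ with $v=\tau^2\partial_\tau$. The image $\beta_j\in T_pX$ of $\partial_\tau$ is $G$-invariant.

Let $M$ be a linearized line bundle with a local generator $\theta$ at $p$, and write $v\theta=\varphi_M\theta$.
The invariant section of $M$ over the open orbit of $B_j$ has order $M\cdot B_j$ at $\tau=0$.
Hence $\varphi_M=-(M\cdot B_j)\tau+O(\tau^2)$ on this curve, that is, $d\varphi_M(\beta_j)=-M\cdot B_j$. So the $\beta_j$ are linearly independent.

(ii) If two linear functions have the same pole order along $D_i$, then their ratio is invariant on $D_i$, hence constant there. So some linear combination of them has a smaller pole order. The possible orders are $1,\dots,m_i$, and the claim follows.

(iii) The boundary is a single ample divisor $D_0$, and $-K_X=(m_0+1)D_0$ with $m_0\ge n$. A Fano manifold of index at least $n+1$ is $\PP^n$ by \cite{KO73}.
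\end{proof}

\begin{theorem}\label{th:three}
A smooth projective threefold with an additive action that has finitely many orbits is a tower of projective bundles.
\end{theorem}
\begin{proof}
We use induction on $\rho$, and by Lemma~\ref{lm:tangent}(iii) we may assume that $\rho\ge2$.

Suppose that $X$ maps onto a curve. The Stein factorization gives a morphism to $\PP^1$, which is smooth by Lemma~\ref{lm:codim-one}.
Its fiber through $p$ is $\PP^2$ or $\FF_r$, so $X$ is a tower by Lemma~\ref{lm:lift}.
Suppose that $X$ is a conic bundle over a smooth surface. Then the discriminant divisor is empty by Lemma~\ref{lm:codim-one}, and we conclude in the same way.

Assume that neither case holds. By \cite[Theorems~3.3 and~3.5]{Mo82}, the contraction $X\to X'$ of any $K_X$-negative extremal ray is divisorial and has one of the five types below. Its exceptional divisor $E$ is invariant.

(a) \emph{The blowup of a smooth curve $B$ on a smooth $X'$.}
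By induction $X'$ is a tower, and it does not map onto $\PP^1$. So it is $\PP^3$ or a $\PP^1$-bundle over $\PP^2$.
In the first case $B$ is a line, and $X$ maps onto $\PP^1$.
In the second case, if $B$ is a fiber, then $X$ maps onto $\FF_1$ and hence onto $\PP^1$.
Otherwise $X\to\PP^2$ has reducible fibers over a curve, against Lemma~\ref{lm:codim-one}. So this type does not occur.

(b) \emph{The blowup of a smooth point $p'$.}
Since $E$ has only one fixed point, $\dim(T_{p'}X')^G=1$. By Lemma~\ref{lm:tangent}, $X\cong\Bl_p\PP^3$, which is a tower.

(c) \emph{$E\cong\PP^1\times\PP^1$ is contracted to a point.}
Then the two invariant curves on $E$ are numerically proportional, which is impossible.

(d) \emph{$E$ is a quadric cone.}
Its vertex is $p$, and $G$ acts non-trivially on the conic in $\PP(T_pX)$ that parametrizes the rulings. Hence $\dim(T_pX)^G=1$, against Lemma~\ref{lm:tangent}(i).

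(e) \emph{$E\cong\PP^2$ has normal bundle $\cO(-2)$.}
The group $G$ acts non-trivially on $T_pE$, so $\rho=2$. The boundary consists of $D_1=E$ and one more divisor $D_0$.
Since $E$ is contractible, every non-zero linear function has a pole along $D_0$, and $m_0\ge3$.

As $X\not\cong\PP^3$, a general point of $X$ lies on a rational curve of anticanonical degree at most three \cite{CMS02}. This curve meets the boundary, so $m_1\le2$.
For a line $\ell\subset E$, the equality $-K_X\cdot\ell=1$ reads
\[
(m_0+1)\,D_0\cdot\ell=2m_1+3.
\]
Hence $D_0\cdot\ell=1$, and $(m_0,m_1)$ is $(4,1)$ or $(6,2)$.

Thus $D_0\cap E$ is a reduced line, and $D_0$ is smooth at $p$, hence everywhere. This line is a $(-2)$-curve on $D_0$, so $D_0\cong\FF_2$.
For the invariant fiber $B\subset D_0$ we have $E\cdot B=1$, and adjunction gives $2=m_0\,D_0\cdot B+m_1+1$.
So $m_1=1$ and $D_0\cdot B=0$.
The curve $B$ spans the second extremal ray. This ray is $K_X$-negative, and no invariant prime divisor is negative on it. Its contraction is therefore not divisorial, a contradiction.
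\end{proof}

All two-dimensional models are toric. This fails in dimension three, even for graded actions.

\begin{example}\label{ex:nontoric}
Let $x,y,z$ be coordinates of degrees $1,3,4$ on $G=\Ga^3$. Put $P=x^3-y$ and $Q=x^4-z$.
Then $G$ acts with four orbits on $U=\A^1\times\PP^1\times\PP^1$, with coordinates $(x,P,Q)$. Put
\[
s=\frac1x,\qquad h_0=1,\qquad h_1=\frac{P}{x^2},\qquad h_2=\frac{4xP-3Q}{x^2},\qquad h_3=\frac{PQ}{x^4}-2xh_2.
\]
Let $V\subset\A^1\times\PP^3\times\PP^1$, with coordinates $s$, $(h_0:\ldots:h_3)$, $(\lambda_0:\lambda_1)$, be given by
\[
\lambda_0h_1=\lambda_1h_0,\qquad \lambda_1(4h_1-sh_2)=3\lambda_0(2h_2+sh_3).
\]
These two linear equations in $h$ are always independent, so $V$ is a $\PP^1$-bundle over $\A^1\times\PP^1$.
The formulas above identify $U\cap\{x\ne0\}$ with $V\cap\{s\ne0\}$. Gluing, we obtain a $\PP^1$-bundle $X$ over $\FF_2$.

The action of $T$ and the vector fields $\partial_x,\partial_y,\partial_z$ extend to $X$.
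The fiber $\{s=0\}$ is the resolution $\FF_2$ of the cone $2h_1^2=3h_0h_2$. On this fiber $\partial_z$ vanishes, and
\[
\partial_x(h_0,h_1,h_2,h_3)=(0,3h_0,4h_1,-7h_2),\qquad \partial_y(h_0,h_1,h_2,h_3)=(0,0,0,8h_0).
\]
So $G$ is transitive on the part $\{h_0\ne0\}$ of the fiber and acts non-trivially on both remaining curves. Thus $X$ is a graded model with eight orbits.

If $X$ were toric, the smooth morphism $x\colon X\to\PP^1$ would be toric, hence locally trivial. But it has both $\PP^1\times\PP^1$ and $\FF_2$ among its fibers.
So the vector bundles in Theorem~\ref{th:main} cannot always be chosen to be sums of line bundles.
\end{example}

\end{document}
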